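\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sma}{\wedge}
\newcommand{\hEn}{\widehat{E(n)}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Finiteness of topological Hochschild cohomology of Morava $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

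\begin{abstract}
We prove that topological Hochschild cohomology of $2$-periodic Morava $K$-theory is a finite free module over Morava $E$-theory, for every prime, height and $A_\infty$ structure. For $K(n)$, the rank over $\widehat{E(n)}$ is always $(p-1)(p^2-1)\cdots(p^n-1)$. Both statements were predicted by Angeltveit.

The other two parts of his conjecture fail at every prime once $n\geq 2$. The extension need not be tamely ramified at $p$, and varying the $A_\infty$ structure produces continuum many inequivalent ring spectra. In particular, $K(n)$ has continuum many inequivalent $S$-algebra structures for $n \geq 2$.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to determine the size of topological Hochschild cohomology of Morava $K$-theory, with no restriction on the $A_\infty$ structure. We write $THH_R(A)$ for topological Hochschild cohomology of an $R$-algebra $A$, and $THH^R(A)$ for homology.

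For an even commutative $S$-algebra $R$ and an ideal $I$ generated by a regular sequence $x_1,\ldots,x_r$, Angeltveit \cite{An08} obtained a presentation
\begin{equation}
\pi_*THH_R(R/I)\cong R_*[[q_1,\ldots,q_r]]/(x_1-f_1,\ldots,x_r-f_r),
\end{equation}
where the series $f_i$ depend on the $A_\infty$ structure. For the Morava $K$-theories $K_n=E_n/I$ and $K(n)=\hEn/I$ he showed that this ring is finite over $R_*$ in two cases. The first is $n=1$. The second is the case where the $f_i$ have independent linear terms. Then $THH_{E_n}(K_n)\simeq E_n$, as Baker and Lazarev \cite{BaLa} had found for $KU/2$. For $K(n)$ he also calculated the terms of lowest degree, $f_i\equiv\pm v_nq_i^{p-1}\cdots q_{n-1}^{p-1}$. When $n\geq2$ these terms have a common factor, so they do not decide finiteness.

He conjectured \cite[Conjecture 5.19]{An08} that $THH_{\hEn}(K(n))$ is a finite extension of $\hEn$ of degree $(p-1)\cdots(p^n-1)$, that it is tamely ramified at $p,v_1,\ldots,v_{n-1}$, and that it does not depend on the $A_\infty$ structure. He also expected $THH_{E_n}(K_n)$ to be finite over $E_n$ in all cases. We settle all of these questions, at every prime.
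\begin{enumerate}
\item For every $A_\infty$ $E_n$-algebra structure on $K_n$, the $E_n$-module $THH_{E_n}(K_n)$ is free of finite rank. The rank is bounded in terms of $p$ and $n$ (Theorem \ref{thm:finite} and Corollary \ref{cor:bound}).
\item For every $A_\infty$ $\hEn$-algebra structure on $K(n)$, the $\hEn$-module $THH_{\hEn}(K(n))$ is free of rank $\prod_{i=1}^n(p^i-1)$ (Theorem \ref{thm:degree}).
\item For $n\geq2$, some of the extensions in (2) are tamely ramified at $p$ and some are not. They fall into at least continuum many equivalence classes of ring spectra (Theorem \ref{thm:vary}).
\end{enumerate}

By \cite[Theorem 6.9]{An08}, the canonical maps
\begin{equation}\label{eq:ground}
THH_{E_n}(K_n)\to THH_S(K_n),\qquad THH_{\hEn}(K(n))\to THH_S(K(n))
\end{equation}
are equivalences. So (3) gives continuum many inequivalent $S$-algebra structures on $K(n)$. For $n\geq 2$ this contradicts the main theorem of \cite{An11}, which asserts that there is only one. The argument there produces equivalences between Postnikov sections of $k(n)$ and then lifts them. We have not traced the precise step that fails, and we use nothing from that paper. Recent work on the algebraic $K$-theory of $k(n)$ \cite{AKHW,AKB} allows an arbitrary $A_\infty$ structure, but we know of no earlier proof of (1), (2) or (3) for $n\geq2$.

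The idea of the proof is that the relations in $\pi_*THH_R(R/I)$ behave like the coefficients of a closed $1$-form, whose image under the Cartier operator is computed by a power operation. If the relations vanished along a curve in characteristic $p$ and height $n$, the power operation would force the height to be greater than $n$.

\subsection*{Organization}
In section \ref{sec:thom} we write $R/I$ as a Thom spectrum over a torus and describe its Hochschild cohomology. This presentation of Morava $K$-theory is due to Hopkins and Lurie \cite[\S3]{HL}; see also \cite{BSS,HW}. The description of Hochschild cohomology as a spectrum of sections appears in work of Klang \cite{Kl}.

In section \ref{sec:power} we show that the resulting relations satisfy a differential equation involving a power operation. Rezchikov \cite{Re} has found a different link between Hochschild invariants and Cartier's formula, through the cyclotomic structure. In section \ref{sec:finite} we restrict our equation to formal arcs and prove (1). We also calculate $THH^{E_n}(K_n)$, and confirm the expectation in \cite[Remark 5.17]{An08} that $THH_{E_n}(K_n)$ is $E_\infty$ only when it is $E_n$. In section \ref{sec:degree} we prove (2) by a weighted version of the same argument, and in section \ref{sec:vary} we prove (3).

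\subsection*{Notation}
We fix a prime $p$ and a height $n\geq1$. Let $E=E_n$ be the Morava $E$-theory of a formal group of height $n$ over a perfect field $k$ of characteristic $p$, and let $\m\subset E_0$ be the maximal ideal. Choose a coordinate $\xi\in E^0\CP^\infty$. Its restriction to $S^2$ is a unit $u\in\pi_2E$, which we use to identify all even degrees.

Let $u_l$ be the coefficient of $\xi^{p^l}$ in the $p$-series $[p](\xi)$, and put $I_l=(u_0,\ldots,u_{l-1})$. Then $u_0=p$, the element $u_n$ is a unit, $\m=I_n$, and
\[
E_0=\W k[[u_1,\ldots,u_{n-1}]],\qquad [p](\xi)\equiv u_l\xi^{p^l}\mod (I_l,\xi^{p^l+1}).
\]
As in \cite{An08}, $\hEn$ is the $K(n)$-localization of the Johnson--Wilson spectrum. References to numbered statements in \cite{An08} follow its arXiv version.

\section{$THH$ of Thom spectra over a torus}\label{sec:thom}
Let $R$ be $E$ or $\hEn$, and let $X=(\CP^\infty)^r$, so that $R^*X=R^*[[\xi_1,\ldots,\xi_r]]$. For any spectrum $G$, the multiplication on $X$ makes $G^*X$ a module over the graded commutative Pontryagin ring $\pi_*^s(X_+)$. The bottom cells of the $r$ factors therefore give commuting operators
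\[
\beta_1,\ldots,\beta_r:G^jX\to G^{j-2}X.
\]

Let $f:X\to B^2GL_1R$ be a based map, and let $A_f$ be the Thom spectrum of $\Omega f$. It is an $A_\infty$ $R$-algebra. Regarding $f$ as a class in $(gl_1R)^2X$, we define
\begin{equation}
U_i=\beta_if\in(gl_1R)^0X=(R^0X)^\times,\qquad h_i=U_i-1,\qquad x_i=h_i(0).
\end{equation}
Thus $1+x_i\in R_0^\times$ is the restriction of $f$ to the $i$'th copy of $S^2$.

\begin{proposition}\label{prop:center}
Suppose $x_1,\ldots,x_r$ is a regular sequence in $R_*$. Then $\pi_*A_f=R_*/(x_1,\ldots,x_r)$, and there is an isomorphism of $R_*$-algebras
\[
\pi_*THH_R(A_f)\cong R^{-*}X/(h_1,\ldots,h_r).
\]
\end{proposition}

\begin{proof}
The homology of the torus $\Omega X$ with twisted coefficients in $R_*$ is the Koszul homology of $x_1,\ldots,x_r$. This gives the first claim.

View $f$ as a local system $x\mapsto\C_x$ of presentable $R$-linear $\infty$-categories, each equivalent to the category of $R$-modules. By \cite[\S7]{CCRY}, its colimit $\M$ is the category of right $A_f$-modules. The structure functor $\iota_x:\C_x\to\M$ at the basepoint is extension of scalars. An $R$-linear colimit-preserving functor out of $\M$ is a compatible family of such functors out of the $\C_x$, so
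\[
THH_R(A_f)=\operatorname{End}(\mathrm{id}_\M)\simeq\lim_{x\in X}\operatorname{End}(\iota_x)
\]
as $R$-algebras. Each $\operatorname{End}(\iota_x)$ is equivalent to $A_f$, and their units give a map of $R$-algebras $R^X\to THH_R(A_f)$.

Translating the $i$'th copy of $S^2$ to the point $x$ gives a $2$-sphere based at $x$. The local system takes this sphere to an automorphism of the identity functor of $\C_x$, and as $x$ varies these automorphisms make up $U_i$. Since the $\iota_x$ form a cocone, the automorphism becomes the identity after composing with $\iota_x$, naturally in $x$. Hence $U_i$ maps to $1$, and we get a map
\[
R^{-*}X/(h_1,\ldots,h_r)\to\pi_*THH_R(A_f).
\]

The Atiyah--Hirzebruch spectral sequence of the limit is even. So the target has a complete filtration with associated graded $(\pi_*A_f)[\xi_1,\ldots,\xi_r]$. The source is complete and separated for the $(\xi_1,\ldots,\xi_r)$-adic filtration, as $R_*$ is Noetherian. Its associated graded is a quotient of the same polynomial ring, because $h_i$ has constant term $x_i$. Our map takes $\xi_i$ to $\xi_i$, so it is an isomorphism on associated graded rings, and hence an isomorphism.
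\end{proof}

For $I=\m$ the next result is due to Hopkins and Lurie. We include the short proof, which is a form of the universal property of Thom spectra in \cite{AB}.

\begin{proposition}\label{prop:realize}
Let $I\subset\m$ be generated by a regular sequence $x_1,\ldots,x_r$, and let $A$ be an $A_\infty$ $E$-algebra whose unit induces $\pi_*A\cong E_*/I$. Then $A\simeq A_f$ for some $f$ with $h_i(0)=x_i$.
\end{proposition}

\begin{proof}
Consider pairs consisting of a point of $B^2GL_1E$, viewed as an $E$-linear category, and an $E$-linear colimit-preserving functor from it to right $A$-modules. Let $Y$ be the component of the space of such pairs that contains extension of scalars. There is a fiber sequence
\[
BGL_1A\to Y\to B^2GL_1E.
\]
Its boundary maps are induced by the unit of $A$, so they are surjective. Hence $Y$ has homotopy only in even degrees, and $\pi_2Y=1+I$. Since $X$ has only even cells, the map $\bigvee S^2\to Y$ given by the elements $1+x_i$ extends over $X$.

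The extension consists of a map $f$ and a cocone on the corresponding local system. It gives a functor from $A_f$-modules to $A$-modules taking $A_f$ to $A$, and so a map of $E$-algebras $A_f\to A$. Both sides have homotopy $E_*/I$, so this is an equivalence.
\end{proof}

\section{A power operation}\label{sec:power}
For the moment let $R$ be any even, $2$-periodic commutative $S$-algebra such that $R_0$ is $p$-local and torsion free. Fix a coordinate, and define $u_l$ and $I_l$ as for $E$. We have $R^0BC_p=R_0[[\hbar]]/[p](\hbar)$, and the skeletal filtration is the $\hbar$-adic one.

The total power operation $P:R_0\to R^0BC_p$ factors through $R^0B\Sigma_p$, and $\tilde H^j(B\Sigma_p;R_*)=0$ for $j<2p-2$. We can therefore define $\theta:R_0\to R_0/p$ by
\begin{equation}
P(y)\equiv y^p+\theta(y)\hbar^{p-1}\mod\hbar^p.
\end{equation}
Replacing $R$ by $R^X$ defines a natural operation $\theta$ on $R^0X$ for products $X$ of complex projective spaces.

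The following properties are essentially standard. The first two are the rules for a Frobenius--Witt derivation \cite{Sa}. The fourth is close to the calculations of Steinberger \cite[Chapter III]{BMMS} and Hahn \cite{Ha}.

\begin{lemma}\label{lem:theta}
The operation $\theta$ has the following properties.
\begin{enumerate}
\item $\theta(yz)=y^p\theta(z)+z^p\theta(y)$.
\item $\theta(y+z)=\theta(y)+\theta(z)+u_1\big((y+z)^p-y^p-z^p\big)/p$.
\item $\theta(\xi)\equiv-\xi$ modulo $\xi^2$ in $R^0\CP^\infty/p$.
\item $\theta(u_l)\equiv-u_{l+1}$ modulo $I_{l+1}$.
\item If $\fa$ is an ideal and $y\equiv bu_l$ modulo $I_l+\fa^2$, then $\theta(y)\equiv-b^pu_{l+1}$ modulo $I_{l+1}+\fa^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $P$ is multiplicative. The failure of $P$ to be additive is $((y+z)^p-y^p-z^p)/p$ times the transfer of $1$. This transfer is $[p](\hbar)/\hbar$, which is congruent to $p+u_1\hbar^{p-1}$ modulo $\hbar^p$ in $R^0BC_p$. This gives (2).

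On $S^2$, the class $P(\xi)$ is the restriction along the diagonal of a Thom class for the complex regular representation of $C_p$. So it equals $\xi\prod_{j=1}^{p-1}[j](\hbar)$ times a unit congruent to $1$ modulo $\hbar$. As $(p-1)!\equiv-1$, this gives (3).

By (2), $\theta(m)=u_1(m^p-m)/p$ for an integer $m$, which proves (4) for $l=0$. For $l\geq1$, write $[p](\xi)=\sum c_j\xi^j$ and work on $\CP^N$ with $N$ large. Modulo $I_{l+1}$ the operation $\theta$ is additive. The derivative of the $p$-series is divisible by $p$, so (1) gives
\[
\theta([p](\xi))\equiv\sum_j\theta(c_j)\xi^{pj}\mod I_{l+1}.
\]
By naturality, the left side is the series $\theta(\xi)$ evaluated at $[p](\xi)$. By (3) it begins with $-u_{l+1}\xi^{p^{l+1}}$. Comparing coefficients gives (4).

By (1) and (4), $\theta$ takes multiples of $u_j$ for $j<l$ into $I_{l+1}$, and it takes products of two elements of $\fa$ into $\fa^2$. The last term in (2) is a multiple of $yz$, so (5) follows.
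\end{proof}

We now return to $E$ and $X=(\CP^\infty)^r$, and put
\[
\cO=E^0X=E_0[[\xi_1,\ldots,\xi_r]].
\]
On $\cO$, the operator $\beta_i$ is the invariant derivation $\partial_i$ of the formal group in the $i$'th variable. It is a unit multiple of $\partial/\partial\xi_i$. The next proposition is the topological input for the rest of the paper.

\begin{proposition}\label{prop:equation}
There is a constant $\kappa\in\F_p$, depending only on $p$, such that for every $f:X\to B^2GL_1E$ we have
\begin{align}
\partial_jU_i/U_i&=\partial_iU_j/U_j,\label{eq:closed}\\
\theta(U_i)/U_i^p&\equiv\kappa\,\partial_i^{p-2}(\partial_iU_i/U_i)\mod p.\label{eq:cartier}
\end{align}
\end{proposition}

\begin{proof}
Subtracting $1$ identifies $(gl_1E)^jX$ with $E^jX$ for $j<0$, naturally in the space $X$. In these degrees $\beta_i$ therefore acts as $\partial_i$. A unit $U\in\cO$ pulls back along the $i$'th action map $S^2\times X\to X$ to $U+\xi\partial_iU=U(1+\xi\partial_iU/U)$. So $\beta_iU=\partial_iU/U$ in $gl_1E$-cohomology. Thus (\ref{eq:closed}) says that $\beta_j\beta_if=\beta_i\beta_jf$, and the right side of (\ref{eq:cartier}) is $\kappa\beta_i^pf$.

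Let $G=\Sigma^{-2}\Sigma^\infty\CP^\infty$, with bottom cell $\beta\in\pi_0G$ and Pontryagin powers $\beta^j\in\pi_{2j-2}G$. The $i$'th action map and $f$ give a map of spectra $G\to gl_1(E^X)$ taking $\beta^j$ to $\beta_i^jf$. Consider the composite
\[
B\Sigma_p\longrightarrow\Omega^\infty_0S\overset{\beta}{\longrightarrow}\Omega_0^\infty G\longrightarrow GL_1(E^X),
\]
where the first map is the Barratt--Priddy map, translated to the zero component. The infinite loop structure on $GL_1$ comes from the multiplication, so this composite is $P(U_i)/U_i^p$. It lands in the identity component, which is $p$-local, so we may localize $\Omega_0^\infty G$ at $p$.

Locally at $p$ we have
\[
\pi_{2p-3}G=0,\qquad\pi_{2p-2}G=\Z_{(p)}\{\beta^p\}.
\]
This follows from the Atiyah--Hirzebruch spectral sequence. The $2p$-cell of $\CP^\infty$ is attached to the $2$-cell by $\alpha_1$ (by $\eta$ if $p=2$, which also kills $\eta^2$), and the Hurewicz image of $\beta^p$ is $p!$ times a generator.

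The reduced cohomology of $B\Sigma_p$ with $p$-local coefficients vanishes below degree $2p-3$. So $B\Sigma_p\to(\Omega_0^\infty G)_{(p)}$ is null on the $(2p-3)$-skeleton. On $BC_p$, the next obstruction is a class
\[
\kappa\hbar^{p-1}\beta^p\in H^{2p-2}(BC_p;\Z_{(p)}\{\beta^p\}),
\]
and this defines $\kappa$. Its image $\kappa\hbar^{p-1}\beta_i^pf$ is the term of $P(U_i)/U_i^p-1$ in filtration $2p-2$. By definition, that term is $\hbar^{p-1}\theta(U_i)/U_i^p$.
\end{proof}

\section{Finiteness of $THH(A)$ for $A=E/I$}\label{sec:finite}
Fix $f:X\to B^2GL_1E$ with all $x_i\in\m$. Let $J=(h_1,\ldots,h_r)\subset\cO$, and let $\fM$ be the maximal ideal of $\cO$.

\subsection*{Restriction to an arc}
Let $\bar k$ be an algebraic closure of $k$, and put
\[
T=\W\bar k[[u_1,\ldots,u_{n-1},t]].
\]
We write $y'$ and $y^{(s)}$ for derivatives with respect to $t$. An \emph{arc} is a continuous map of $E_0$-algebras $\gamma:\cO\to T$ with $\gamma(\xi_i)\in tT$ for all $i$. It determines elements $a_i\in T$ by
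\[
(\gamma y)'=\sum_ia_i\,\gamma(\partial_iy),
\]
and $a_i$ is a unit multiple of $\gamma(\xi_i)'$.

We extend $\theta$ to $T$ by a formula. Let $\sigma$ be the lift of Frobenius that raises the variables $u_1,\ldots,u_{n-1},t$ to their $p$'th powers, and put
\begin{equation}\label{eq:thetaT}
\theta(y)=-u_1\frac{\sigma(y)-y^p}{p}+\sum_{l=1}^{n-1}\Big(\frac{\partial y}{\partial u_l}\Big)^p\theta(u_l)\in T/p.
\end{equation}
This satisfies parts (1), (2) and (for $l<n$) parts (4), (5) of Lemma \ref{lem:theta}.

The difference of two maps satisfying (1) and (2) is additive and satisfies (1). It therefore kills $p$'th powers and multiples of $p$. Since $k$ is perfect, such a difference on $E_0$ or on $\cO$ is determined by its values on the power series variables. It follows that (\ref{eq:thetaT}) agrees with $\theta$ on $E_0$. It also follows that for each arc there are elements $z_j\in T/p$ with
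\begin{equation}\label{eq:compare}
\gamma(\theta y)=\theta(\gamma y)+\sum_j\gamma(\partial_jy)^pz_j\qquad\text{for all }y\in\cO.
\end{equation}
Taking $y=\xi_j$ and using Lemma \ref{lem:theta}(3), we see that $t$ divides $z_j$.

Let $\fj=\gamma(J)T$. Let $\fe\subset T$ be the ideal generated by $p$ and the elements
\begin{equation}\label{eq:error}
u_1y,\qquad y^{(a)}z^{(b)},\qquad t(y')^p\qquad(y,z\in\fj,\ a+b\leq p-1).
\end{equation}

\begin{proposition}\label{prop:arc}
For any arc $\gamma$, the element $w=\sum_ia_i\gamma(h_i)$ satisfies
\[
\theta(w)\equiv\kappa\,w^{(p-1)}\mod\fe.
\]
\end{proposition}

\begin{proof}
We first note that for $b_i\in T$ and $y_i\in\fj$, parts (1) and (2) of Lemma \ref{lem:theta} give
\begin{equation}\label{eq:linear}
\theta\Big(\sum b_iy_i\Big)\equiv\sum b_i^p\theta(y_i)\mod\fe.
\end{equation}

Next we recall the chain rule behind Cartier's formula. Suppose that $y\in E_0[1/p][[\xi_1,\ldots,\xi_r]]$ has $\partial_i\partial_jy\in\cO$ for all $i,j$. Then
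\begin{equation}\label{eq:chain}
(\gamma y)^{(p)}-\sum_ia_i^{(p-1)}\gamma(\partial_iy)-\sum_ia_i^p\gamma(\partial_i^py)\in pT.
\end{equation}
Indeed, $(\gamma y)^{(p)}$ is a sum over the partitions of the set $\Z/p$ into blocks $B$, each carrying a label $i_B\in\{1,\ldots,r\}$. The summand is $\prod_Ba_{i_B}^{(|B|-1)}\cdot\gamma\big((\prod_B\partial_{i_B})y\big)$, and it lies in $T$ if there are at least two blocks. Translation permutes the labelled partitions without changing the summands. Its fixed points are the partitions with one block, and the partitions into singletons with a constant label. All other orbits have $p$ elements, which proves (\ref{eq:chain}).

Since $u_1$ is the Hasse invariant, $\partial_i^p\equiv0$ modulo $(p,u_1)$; see \cite[\S12.4]{KM}. Also, $p$'th derivatives in $T$ are divisible by $p$. So (\ref{eq:chain}) for $y=\xi_i$ shows that $a_i^{(p-1)}\in(p,u_1)T$.

Put $g_i=\gamma(h_i)$ and $\ell_i=\log(U_i/U_i(0))$. By (\ref{eq:closed}) and the formal Poincar\'e lemma, there is a series $y$ over $E_0[1/p]$ with $\partial_iy=\ell_i$ for all $i$. Its second derivatives lie in $\cO$, and $(\gamma y)'=\sum a_i\gamma(\ell_i)$. For this $y$, (\ref{eq:chain}) becomes
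\begin{equation}\label{eq:main}
\sum_i\sum_{s=1}^{p-1}\binom{p-1}{s}a_i^{(p-1-s)}(\gamma\ell_i)^{(s)}\equiv\sum_ia_i^p\,\gamma\big(\partial_i^{p-2}(\partial_iU_i/U_i)\big)\mod p.
\end{equation}

The derivative $(\gamma\ell_i)'=g_i'/(1+g_i)$ differs from $g_i'$ by a multiple of $g_ig_i'$. Hence $(\gamma\ell_i)^{(s)}\equiv g_i^{(s)}$ modulo $\fe$ for $1\leq s\leq p-1$. The left side of (\ref{eq:main}) is therefore congruent to
\[
w^{(p-1)}-\sum_ia_i^{(p-1)}g_i\equiv w^{(p-1)}\mod\fe.
\]

By (\ref{eq:cartier}) and (\ref{eq:compare}), $\kappa$ times the right side of (\ref{eq:main}) is
\[
\sum_ia_i^p\frac{\theta(1+g_i)}{(1+g_i)^p}+\sum_j\Big(\sum_ia_i\gamma(\partial_jU_i/U_i)\Big)^pz_j.
\]
By (\ref{eq:closed}), the sum in parentheses is $g_j'/(1+g_j)$. As $t$ divides $z_j$, the second term lies in $\fe$. The first term is congruent to $\sum a_i^p\theta(g_i)$ by Lemma \ref{lem:theta}(2), and so to $\theta(w)$ by (\ref{eq:linear}).
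\end{proof}

\subsection*{The finiteness theorem}

\begin{theorem}\label{thm:finite}
Let $x_1,\ldots,x_r\in\m$ be linearly independent in $\m/\m^2$, and let $A$ be any $A_\infty$ $E$-algebra whose unit induces $\pi_*A\cong E_*/(x_1,\ldots,x_r)$. Then $THH_E(A)$ is even, and $\pi_0THH_E(A)$ is a regular local ring of dimension $n$ which is finite and free over $E_0$. In particular, this holds for every $A_\infty$ structure on $K_n$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:center} and \ref{prop:realize}, $THH_E(A)$ is even and its $\pi_0$ is $\cO/J$, for some $f$ with $h_i(0)=x_i$. The $h_i$ are independent in $\fM/\fM^2$, so $\cO/J$ is regular of dimension $n$. It suffices to prove that $\cO/(J+\m\cO)$ is Artinian. For then $\cO/J$ is finite over $E_0$ by completeness. It is also free, because $u_0,\ldots,u_{n-1}$ is then a system of parameters in $\cO/J$, and hence a regular sequence.

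Suppose $\cO/(J+\m\cO)$ is not Artinian. Normalizing a one-dimensional quotient domain gives a continuous $k$-algebra map
\[
\cO/(J+\m\cO)\to\bar k[[t]]=T/\m T
\]
which does not kill all the $\xi_i$. If its image lies in $\bar k[[t^p]]$, we replace $t^p$ by $t$. After finitely many such steps, the image of some $\xi_i$ has nonzero derivative. Lift the images of the $\xi_i$ to $tT$. This gives an arc $\gamma$ such that $\fj\subset\m T$ and some $a_i$ is not in $\m T$.

The module $\m T/\m^2T$ is free over $\bar k[[t]]$ on $u_0,\ldots,u_{n-1}$. The elements $\gamma(h_i)$ are independent in it, because their values $x_i$ at $t=0$ are independent. So $w=\sum a_i\gamma(h_i)$ lies in $\m T$ but not in $\m^2T$. Taking its last nonzero coordinate, we find $l<n$ and $b\in T\setminus\m T$ with
\[
w\equiv bu_l\mod(I_l+\m^2)T.
\]

Let $\mathfrak b=(I_{l+1}+\m^2)T$. By Lemma \ref{lem:theta}(5), $\theta(w)\equiv-b^pu_{l+1}$ modulo $\mathfrak b$. The ideal $\mathfrak b$ contains $w$ and is stable under $d/dt$, so it contains $w^{(p-1)}$. It also contains $\fe$. Here we use that $\m T$ is stable under $d/dt$, and that $u_1\fj$ lies in $\m^2T$ if $n\geq2$ and in $pT$ if $n=1$.

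Proposition \ref{prop:arc} now gives $b^pu_{l+1}\in\mathfrak b$. If $l+1<n$, this contradicts the freeness of $\m T/\m^2T$. If $l+1=n$, it is impossible because $u_n$ is a unit and $\mathfrak b=\m T$ is a prime ideal not containing $b$.
\end{proof}

\begin{corollary}\label{cor:bound}
The rank in Theorem \ref{thm:finite} is bounded by a constant depending only on $p$ and $n$.
\end{corollary}

\begin{proof}
Suppose there is a sequence of examples, over fields $k_\nu$ and with the same $r$, whose ranks tend to infinity. Fix a nonprincipal ultrafilter, and let $k$ be the ultraproduct of the $k_\nu$. It is perfect. For each $s$ form the ultraproduct of the rings $\cO_\nu/\fM_\nu^s$, and take the inverse limit over $s$. The result is $\cO=\W k[[u_1,\ldots,u_{n-1},\xi_1,\ldots,\xi_r]]$.

The formal group laws and the units $U_i$ pass to this limit. So do $\partial_i$ and $\theta$, since they take congruences modulo $\fM^{s+1}$ to congruences modulo $\fM^s$. The identities in Lemma \ref{lem:theta} and Proposition \ref{prop:equation} still hold, $u_n$ is still a unit, and the $x_i$ are still independent. The proof that $\cO/(J+\m\cO)$ is Artinian used nothing else.

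Hence $\fM^s\subset J+\m\cO+\fM^{s+1}$ for some $s$. The same inclusion then holds for infinitely many $\nu$. For these, Nakayama's lemma gives $\fM_\nu^s\subset J_\nu+\m_\nu\cO_\nu$, so the rank is at most $s^r$. This is a contradiction.
\end{proof}

This argument gives no value for the constant. For $n=1$ the best value is $p-1$, by \cite[Theorem 5.21]{An08}. We do not determine it for $n\geq2$.

\begin{corollary}
If $THH_E(K_n)$ has rank $d$, then $\pi_*THH^E(K_n)$ is a direct sum of $d$ copies of $E_*/(p^\infty,u_1^\infty,\ldots,u_{n-1}^\infty)$.
\end{corollary}

\begin{proof}
Let $Z=\pi_0THH_E(K_n)$, with maximal ideal $\n$. By \cite[(5.1), (5.2) and Proposition 5.1]{An08}, $THH^E(K_n)$ is even, and the $Z$-module $M=\pi_0THH^E(K_n)$ has an exhaustive increasing filtration $M_0\subset M_1\subset\cdots$ whose associated graded module is the graded dual of $\operatorname{gr}_\n Z$.

So $M$ is $\n$-power torsion with socle $k$, and it embeds in the injective hull of $k$. The submodule $M_s$ is killed by $\n^{s+1}$ and has the length of $Z/\n^{s+1}$, so $M$ is the whole injective hull. Since $Z$ is regular, and finite free over $E_0$, we get $M\cong H^n_\n(Z)\cong Z\otimes_{E_0}H^n_\m(E_0)$.
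\end{proof}

\begin{corollary}
If the ring spectrum $THH_E(K_n)$ admits an $E_\infty$ structure, then $E\to THH_E(K_n)$ is an equivalence.
\end{corollary}

\begin{proof}
In this case Lemma \ref{lem:theta} applies to $Z=\pi_0THH_E(K_n)$. Suppose $u_l\in I_lZ+\n^2$ for some $l<n$. Part (5) of the lemma, with $y=0$ and $b=1$, gives $u_{l+1}\in I_{l+1}Z+\n^2$. Repeating this gives $u_n\in\n$, which is false. So $u_0,\ldots,u_{n-1}$ is a basis of $\n/\n^2$, and $Z$ has rank one.
\end{proof}

\section{The degree of $THH(K(n))$}\label{sec:degree}
From now on $E$ is the Morava $E$-theory of the Honda formal group over $\F_{p^n}$. It is a commutative $\hEn$-algebra \cite[\S5.4]{Ro}, finite and free as a module, with $v_n=u^{p^n-1}$. We use the coordinate that comes from $\hEn$. Put
\[
L=\hEn_*/(v_n-1)=\Z_p[[v_1,\ldots,v_{n-1}]],
\]
and for an $\hEn$-algebra $A$ put $Z(A)=\pi_*THH_{\hEn}(A)/(v_n-1)$. Then $E_0=\W\F_{p^n}\otimes L$. Since $E$ is finite free over $\hEn$, for the regular quotients $A$ that we consider we have
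\begin{equation}\label{eq:basechange}
\pi_0THH_E(E\sma_{\hEn}A)=\W\F_{p^n}\otimes Z(A).
\end{equation}
So if $A$ is a quotient of $\hEn$ by some of $p,v_1,\ldots,v_{n-1}$, Theorem \ref{thm:finite} shows that $Z(A)$ is a regular local ring, finite and free over $L$.

\begin{theorem}\label{thm:degree}
For every $A_\infty$ $\hEn$-algebra structure on $K(n)$, there is an equivalence of $\hEn$-modules
\[
THH_{\hEn}(K(n))\simeq\bigvee_{0\leq i_l<p^{n-l}-1}\Sigma^{-2(i_0+i_1p+\cdots+i_{n-1}p^{n-1})}\hEn.
\]
In particular, the rank is $(p-1)(p^2-1)\cdots(p^n-1)$.
\end{theorem}

By \cite[(5.1)]{An08}, $\pi_*THH_{\hEn}(K(n))$ has a complete multiplicative filtration with associated graded $K(n)_*[q_0,\ldots,q_{n-1}]$, where $q_l$ has total degree $-2p^l$. Choose homogeneous representatives for the $q_l$. For $0\leq l<n$, expand $u_l$, a class of degree $2p^l-2$, as a series in the $q$'s and $v_n^{\pm1}$ with Teichm\"uller coefficients. In $Z(K(n))$ this gives
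\[
u_l=f_l(q_0,\ldots,q_{n-1}),\qquad f_l\in\Z_p[[q_0,\ldots,q_{n-1}]],\qquad f_l(0)=0.
\]

Give $q_l$ weight $p^l$. For degree reasons, every monomial of $f_l$ has weight congruent to $p^n-p^l$ modulo $p^n-1$. Its weight is positive, so it is at least $p^n-p^l$. Let $\bar f_l\in\F_p[q_0,\ldots,q_{n-1}]$ be the reduction of the part of weight exactly $p^n-p^l$.

\begin{proposition}\label{prop:nozero}
The only common zero of $\bar f_0,\ldots,\bar f_{n-1}$ in $\bar\F_p^{\,n}$ is the origin.
\end{proposition}

\begin{proof}
Write the ring (\ref{eq:basechange}) for $A=K(n)$ as $\cO/J$, with $r=n$. The ideal $(\xi_1,\ldots,\xi_n)$ maps onto the maximal ideal of $\cO/J$, so we can lift the $q_l$ to it. The $q_l$ form a regular system of parameters of $\cO/J$, so their lifts are coordinates: $\cO=E_0[[q_0,\ldots,q_{n-1}]]$. The $n$ elements $y_l=u_l-f_l(q)$ lie in $J$ and are independent in $\fM/\fM^2$. Hence they generate $J$, and they differ from the $h_i$ by an invertible matrix.

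Let $c\in\bar\F_p^{\,n}$ be nonzero, and let $j$ be the least index with $c_j\neq0$. Using Teichm\"uller lifts, define an arc by
\[
\gamma(q_l)=0\quad(l<j),\qquad\gamma(q_l)=[c_l]\,t^{p^{l-j}}\quad(l\geq j).
\]
There is an invertible matrix $(B_{sl})$ over $\cO$, not depending on $c$, such that the element $w$ of Proposition \ref{prop:arc} is
\[
w=\sum_lb_l\gamma(y_l),\qquad b_l=\sum_s\gamma(q_s)'\gamma(B_{sl}).
\]
Modulo the maximal ideal of $T$ we have $b_l\equiv c_j\gamma(B_{jl})$. In particular, some $b_l$ is a unit.

We work in $T/p=\bar\F_p[[u_1,\ldots,u_{n-1},t]]$. Give $t$ weight $p^j$ and $u_l$ weight $p^n-p^l$, and let $\wt(y)$ be the least weight of a monomial in $y$. Differentiation lowers the weight of a monomial by $p^j$. Put $N=p^n-p^{j+1}$.

\emph{Step 1: every element of $\fe$ has weight greater than $N$.} We have $\wt\gamma(y_l)\geq p^n-p^l$. So every element of $\fj$ has weight at least $m=p^n-p^{n-1}$, and $2m\geq p^n$. The three kinds of elements in (\ref{eq:error}) have weights at least
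\[
p^n-p+m,\qquad2m-(p-1)p^j,\qquad p^j+pm-p^{j+1}.
\]
Each of these exceeds $N$. By Proposition \ref{prop:arc} and (\ref{eq:linear}), it follows that
\begin{equation}\label{eq:weighted}
\sum_lb_l^p\,\theta(\gamma y_l)\equiv\kappa\,w^{(p-1)}\quad\text{modulo weight}>N.
\end{equation}

\emph{Step 2: $\theta(\gamma y_l)+u_{l+1}$ has weight at least $p^n-p^l$.} Write $\gamma y_l=u_l+g$, where $g\in t^e\W\bar\F_p[[t]]$ and $ep^j\geq p^n-p^l$. By (\ref{eq:thetaT}) and Lemma \ref{lem:theta}(2), $\theta(u_l+g)-\theta(u_l)$ is divisible by $t^e$. By Lemma \ref{lem:theta}(4), $\theta(u_l)+u_{l+1}$ lies in $I_{l+1}$. Both have weight at least $p^n-p^l$.

\emph{Step 3: $\wt b_l\geq p^l-p^j$ for all $l$.} Let $\delta=\max_l(p^l-p^j-\wt b_l)$, and let $\bar b_l$ be the part of $b_l$ of weight $p^l-p^j-\delta$. Not all the $\bar b_l$ are zero. We have $\wt w\geq p^n-p^j-\delta$, and so $\wt w^{(p-1)}\geq N-\delta$.

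By Step 2, the left side of (\ref{eq:weighted}) has weight at least $N-p\delta$. Its part of that weight is
\begin{equation}\label{eq:leading}
-\big(\bar b_0^pu_1+\cdots+\bar b_{n-2}^pu_{n-1}+\bar b_{n-1}^p\bar u_n\big),
\end{equation}
where $\bar u_n\neq0$ is the constant term of $u_n$. This is nonzero, since $u_1,\ldots,u_{n-1},1$ are linearly independent over the $p$'th powers in $T/p$. If $\delta>0$, then $N-p\delta<N-\delta<N$, which contradicts (\ref{eq:weighted}). So $\delta\leq0$.

\emph{Step 4: $b_j$ is a unit.} Apply Step 3 with $c$ the $s$'th standard basis vector. It shows that $B_{sl}\in\fM$ for $l>s$. So the invertible matrix $(B_{sl})$ is triangular modulo $\fM$, and its diagonal entries are units. Hence for every $c$ the element $b_j$ is a unit. It follows that $\delta=0$ and $\bar b_j\neq0$.

\emph{Step 5.} Suppose that $\bar f_l(c)=0$ for all $l$. Then the part of $\gamma(y_l)$ of weight $p^n-p^l$ is $u_l$, where $u_0=0$ in $T/p$. The $\bar b_l$ involve only $t$, because $p^l-p^j<m$. The part of (\ref{eq:weighted}) of weight $N$ therefore says that (\ref{eq:leading}) equals
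\[
\kappa\sum_{l=1}^{n-1}\bar b_l^{(p-1)}u_l.
\]
The terms free of $u_1,\ldots,u_{n-1}$ give $\bar b_{n-1}=0$. The coefficient of $u_l$ gives $\bar b_{l-1}^p=-\kappa\bar b_l^{(p-1)}$. By descending induction all the $\bar b_l$ vanish, which contradicts Step 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
By Proposition \ref{prop:nozero}, the $\bar f_l$ form a regular sequence. So the associated graded of $\cO/(J+\m\cO)=\F_{p^n}[[q_0,\ldots,q_{n-1}]]/(f_0,\ldots,f_{n-1})$ for the weight filtration is $\F_{p^n}[q_0,\ldots,q_{n-1}]/(\bar f_0,\ldots,\bar f_{n-1})$. Its Poincar\'e series is
\[
\prod_{l=0}^{n-1}\frac{1-s^{p^n-p^l}}{1-s^{p^l}}=\prod_{l=0}^{n-1}\ \sum_{0\leq i<p^{n-l}-1}s^{ip^l}.
\]
Choose a basis of monomials. By freeness and Nakayama's lemma, these monomials form a basis of $Z(K(n))$ over $L$. They are homogeneous, so they also form a basis of $\pi_*THH_{\hEn}(K(n))$ over $\hEn_*$. A monomial of weight $i$ has degree $-2i$, and the theorem follows.
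\end{proof}

\section{Varying the $A_\infty$ structure on $K(n)$}\label{sec:vary}
Theorem \ref{thm:degree} shows that the module $THH_{\hEn}(K(n))$ does not depend on the $A_\infty$ structure. We now show that the ring does.

We call a finite normal $L$-algebra \emph{tame at $p$} if every prime over $(p)$ has ramification index prime to $p$ and separable residue field extension. The corresponding condition at $(v_i)$ for $1\leq i<n$ is automatic, because the residue field there has characteristic zero.

\begin{theorem}\label{thm:vary}
Let $n\geq2$, and let $p$ be any prime.
\begin{enumerate}
\item There is an $A_\infty$ $\hEn$-algebra structure on $K(n)$ for which $Z(K(n))$ is not tame at $p$.
\item There are continuum many such structures for which $Z(K(n))$ is tame at $p$, and for which the spectra $THH_S(K(n))$ are pairwise inequivalent as homotopy ring spectra. In particular, these structures are pairwise inequivalent as $S$-algebras.
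\end{enumerate}
\end{theorem}

\subsection*{An invariant}
The discriminant of $Z(K(n))$ is a principal ideal of $L$. By the next lemma, it depends only on the ring spectrum $THH_S(K(n))$.

\begin{lemma}\label{lem:invariant}
Let $K$ and $K'$ be $A_\infty$ $\hEn$-algebra structures on $K(n)$. If $THH_S(K)\simeq THH_S(K')$ as homotopy ring spectra, then $Z(K)\cong Z(K')$ as $L$-algebras.
\end{lemma}

\begin{proof}
The equivalence (\ref{eq:ground}) is multiplicative. So we get an isomorphism of graded rings $\varphi:\pi_*THH_{\hEn}(K)\to\pi_*THH_{\hEn}(K')$. Let $F$ be the formal group law coming from $\hEn$. Comparing the two complex orientations gives a homogeneous strict isomorphism $\varphi_*F\cong F$.

It follows that $\varphi(v_n)\equiv v_n$ modulo the maximal homogeneous ideal. By Hensel's lemma, $\varphi(v_n)=\epsilon^{p^n-1}v_n$ for a unit $\epsilon\equiv1$ of degree zero. Multiplying $\varphi$ by $\epsilon^{-i}$ in degree $2i$ gives a ring isomorphism that fixes $v_n$. It induces an isomorphism $\psi:Z(K)\to Z(K')$.

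The rescaling changes $\varphi_*F$ by a linear change of coordinate, so we still have an isomorphism $\psi_*F\cong F$. Its reduction to $\F_p$ is an automorphism of the Honda formal group law. By homogeneity, it involves only exponents congruent to $1$ modulo $p^n-1$. So it commutes with $\xi\mapsto\zeta\xi$ for $\zeta\in\F_{p^n}^\times$, and also with $\xi\mapsto\xi^p$. These generate the endomorphism ring over $\Z_p$, so our automorphism is central. It is therefore $[\lambda]$ for some $\lambda\in\Z_p^\times$.

Composing with $[\lambda^{-1}]_F$ shows that $\psi_*F$ and $F$ are isomorphic as deformations. Since $F$ over $L$ is the universal deformation \cite{LT}, $\psi$ is a map of $L$-algebras.
\end{proof}

\subsection*{A family of $A_\infty$ structures}
Let $R=\hEn$ with $n\geq2$. Choose an $A_\infty$ structure on each $R/v_i$, as we may by \cite[Corollary 3.2]{An08}, and put $B=R/v_1\sma_R\cdots\sma_RR/v_{n-1}$. Let $f:\CP^\infty\to B^2GL_1R$ be a map that restricts to $1+p$ on $S^2$. Then $A_f$ is an $A_\infty$ structure on $R/p$, and
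\[
K_f=A_f\sma_RB
\]
is an $A_\infty$ structure on $K(n)$. Both $B$ and $THH_R(A_f)$ are finite $R$-modules, so
\[
THH_R(K_f)\simeq THH_R\big(B;THH_R(A_f)\sma_RB\big)\simeq THH_R(A_f)\sma_RTHH_R(B).
\]
This equivalence is inverse to the natural ring map, and therefore
\begin{equation}\label{eq:tensor}
Z(K_f)\cong Z(A_f)\otimes_LZ(B).
\end{equation}

Let $d$ and $d'$ be the ranks of $Z(A_f)$ and $Z(B)$. By Theorem \ref{thm:degree}, $d$ does not depend on $f$, and $d'$ is prime to $p$. In the presentation $\cO/J$ of $\W\F_{p^n}\otimes Z(B)$, the elements $p,h_1,\ldots,h_{n-1}$ are independent in $\fM/\fM^2$. So $Z(B)/p$ is a domain. Its degree over $L/p$ is prime to $p$, and hence $Z(B)$ is unramified at $(p)$. By (\ref{eq:tensor}), $Z(K_f)$ is tame at $p$ if and only if $Z(A_f)$ is.

By Proposition \ref{prop:center},
\[
Z(A_f)=L[[\xi]]/(h),\qquad h=U-1=p+\sum_{j\geq1}c_j\xi^j,\qquad c_j\in\pi_{2j}R,
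\]
where we use the same names for the $c_j$ and their images in $L$.

The Atiyah--Hirzebruch spectral sequence for $(gl_1R)^*\CP^\infty$ is even. So maps $f$ as above exist, and the group $(gl_1R)^2\CP^\infty$ is complete for the skeletal filtration. For $N\geq2$ and $c\in\pi_{2N-2}R$, there is a class of filtration $2N$ with value $c$ on the $2N$-cell. In the homology of $\CP^\infty$, multiplication by $\beta$ takes the $(2N-2)$-cell to $N$ times the $2N$-cell. Adding this class to $f$ therefore multiplies $U$ by a series
\begin{equation}\label{eq:V}
V=1+Nc\,\xi^{N-1}+O(\xi^N).
\end{equation}
By induction on $N$, \emph{we can choose $f$ with arbitrarily prescribed coefficients $c_{N-1}$ for all $N\geq2$ prime to $p$.}

For degree reasons, $c_j=0$ for $0<j<p-1$. We have $\theta(1+p)=-u_1$, so equation (\ref{eq:cartier}) at $\xi=0$ says that $\kappa c_{p-1}\equiv u_1$ modulo $p$. Thus
\begin{equation}\label{eq:modp}
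h\equiv\xi^{p-1}g(\xi)\mod p,\qquad g=\sum_{N\geq p}c_{N-1}\xi^{N-p},
\end{equation}
where $g(0)$ is a unit times $v_1$ in $L/p$. In particular, $g$ is a prime element of $(L/p)[[\xi]]$.

So $Z(A_f)$ has exactly two primes over $(p)$. The prime $(p,\xi)$ has ramification index $p-1$ and trivial residue field extension. The prime $(p,g)$ has ramification index $1$, and its residue field extension is separable if and only if $g$ does not divide $dg/d\xi$ in $(L/p)[[\xi]]$.

\begin{proof}[Proof of Theorem \ref{thm:vary}(1)]
Choose $f$ with $c_{N-1}=0$ for all $N\geq2$ prime to $p$. Then $g$ is a series in $\xi^p$, so the residue field extension at $(p,g)$ is inseparable.
\end{proof}

For the second part, put $N_0=2p^n-1$. Call $f$ \emph{admissible} if $c_{N_0-1}=v_n^2$, and $c_{N-1}=0$ for all $N$ prime to $p$ with $2\leq N<N_0$. For such an $f$, the lowest term of $dg/d\xi$ modulo $p$ has a unit coefficient. This coefficient is not divisible by $g(0)$, so $g$ does not divide $dg/d\xi$. Hence $Z(A_f)$ is tame at $p$.

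\begin{lemma}\label{lem:move}
Let $f$ be admissible. There are admissible maps $\tilde f$, agreeing with $f$ on arbitrarily large skeleta, such that $\disc Z(A_{\tilde f})\neq\disc Z(A_f)$ as ideals of $L$.
\end{lemma}

\begin{proof}
By tameness, the discriminant of $Z(A_f)$ is $p^{p-2}\Delta$ with $\Delta$ prime to $p$. The algebra $Z(A_f)$ is local with residue field $\F_p$, so its trace form has rank at most one modulo the maximal ideal of $L$. The discriminant therefore lies in the $(d-1)$'st power of that ideal. By (\ref{eq:modp}) we have $d>p-1$, so $\Delta$ is not a unit.

It follows that there is a local homomorphism $\rho$ from $L$ to the integers of a finite extension of $\mathbb Q_p$ with $\rho(\Delta)=0$. We apply $\rho$ to the coefficients of all series, and regard them as functions on the open unit disk. It suffices to find $\tilde f$ for which the corresponding function $\tilde h$ has only simple zeros, since then $\rho$ does not kill its discriminant.

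Let $N=1+ip(p^n-1)$ with $i$ large, and modify $f$ as in (\ref{eq:V}) with $c=v_n^{ip}$. The result is admissible, and
\[
\tilde h=UV-1=V\,(h-\varepsilon_N),\qquad\varepsilon_N=V^{-1}-1.
\]
Here $\varepsilon_N$ is $\xi^{N-1}$ times a unit power series.

Suppose that $h-\varepsilon_N$ has a multiple zero $z_N$ for infinitely many $N$. We have $z_N\neq0$, since $h(0)=p$. The $z_N$ are roots of distinguished polynomials of degree $d$ over a fixed local field, so $|z_N|$ is bounded away from $1$. Hence $h(z_N)=\varepsilon_N(z_N)$ is nonzero and tends to zero. Along a subsequence, $z_N$ converges to a zero $z\neq0$ of $h$, with $z_N\neq z$.

In characteristic zero, $h'/h$ has a pole at $z$, where primes now denote $d/d\xi$. On the other hand,
\[
\Big|\frac{h'(z_N)}{h(z_N)}\Big|=\Big|\frac{\varepsilon_N'(z_N)}{\varepsilon_N(z_N)}\Big|\leq\frac1{|z_N|},
\]
which is bounded along the subsequence. This contradiction shows that $\tilde h$ has only simple zeros for all large $i$.
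\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vary}(2)]
The discriminant of $Z(A_f)$ is that of the Weierstrass polynomial of $h$. Modulo a given power of the maximal ideal of $L$, it depends only on the restriction of $f$ to a finite skeleton. Two distinct ideals of $L$ remain distinct modulo some power of the maximal ideal. So if two admissible maps have different discriminant ideals, then so do any two maps that agree with them on a large enough skeleton.

Repeated use of Lemma \ref{lem:move} now gives an infinite binary tree of admissible maps. Each branch converges in $(gl_1R)^2\CP^\infty$ to an admissible map, and different branches give different discriminant ideals. By (\ref{eq:tensor}),
\[
\disc Z(K_f)=\big(\disc Z(A_f)\big)^{d'}\big(\disc Z(B)\big)^{d}.
\]
The last factor is nonzero and does not depend on $f$. Since $L$ is a unique factorization domain, we get continuum many tame algebras $Z(K_f)$ with distinct discriminants. By Lemma \ref{lem:invariant}, the ring spectra $THH_S(K_f)$ are pairwise inequivalent.
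\end{proof}

\begin{thebibliography}{99}

\bibitem{AKB} G.~Angelini-Knoll and H.~\"O.~Bay{\i}nd{\i}r, \emph{On the integral algebraic $K$-theory of Morava $K$-theory}, arXiv:2607.21567.

\bibitem{AKHW} G.~Angelini-Knoll, J.~Hahn and D.~Wilson, \emph{Syntomic cohomology of Morava $K$-theory}, arXiv:2410.07048.

\bibitem{An08} V.~Angeltveit, \emph{Topological Hochschild homology and cohomology of $A_\infty$ ring spectra}, Geom. Topol. \textbf{12} (2008), 987--1032.

\bibitem{An11} V.~Angeltveit, \emph{Uniqueness of Morava $K$-theory}, Compos. Math. \textbf{147} (2011), 633--648; arXiv:0810.5032.

\bibitem{AB} O.~Antol\'{\i}n-Camarena and T.~Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. \textbf{12} (2019), 56--78.

\bibitem{BaLa} A.~Baker and A.~Lazarev, \emph{Topological Hochschild cohomology and generalized Morita equivalence}, Algebr. Geom. Topol. \textbf{4} (2004), 623--645.

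\bibitem{BSS} S.~Basu, S.~Sagave and C.~Schlichtkrull, \emph{Generalized Thom spectra and their topological Hochschild homology}, arXiv:1608.08388.

\bibitem{BMMS} R.~R.~Bruner, J.~P.~May, J.~E.~McClure and M.~Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem{CCRY} S.~Carmeli, B.~Cnossen, M.~Ramzi and L.~Yanovski, \emph{Characters and transfer maps via categorified traces}, arXiv:2210.17364.

\bibitem{Ha} J.~Hahn, \emph{On the Bousfield classes of $H_\infty$-ring spectra}, arXiv:1612.04386.

\bibitem{HW} J.~Hahn and D.~Wilson, \emph{Quotients of even rings}, arXiv:1809.04723.

\bibitem{HL} M.~Hopkins and J.~Lurie, \emph{On Brauer groups of Lubin--Tate spectra I}, preprint, version of May 2020.

\bibitem{KM} N.~M.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. 108, Princeton University Press, 1985.

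\bibitem{Kl} I.~Klang, \emph{The factorization theory of Thom spectra and twisted non-abelian Poincar\'e duality}, arXiv:1606.03805.

\bibitem{LT} J.~Lubin and J.~Tate, \emph{Formal moduli for one-parameter formal Lie groups}, Bull. Soc. Math. France \textbf{94} (1966), 49--59.

\bibitem{Re} S.~Rezchikov, \emph{Noncommutative Cartier formulae}, arXiv:2607.05360.

\bibitem{Ro} J.~Rognes, \emph{Galois extensions of structured ring spectra}, Mem. Amer. Math. Soc. \textbf{192} (2008), no.~898.

\bibitem{Sa} T.~Saito, \emph{Frobenius--Witt differentials and regularity}, Algebra Number Theory \textbf{16} (2022), 369--391.

\end{thebibliography}

\end{document}
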